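\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\li}{li}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Omega bounds without linear independence]{Omega bounds for the prime ideal theorem and the Mertens function without linear independence}
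\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Littlewood's omega bound in the prime number theorem is smaller by a factor $\log\log\log x$ than the order conjectured by Montgomery. We prove, over every number field, that Montgomery's order is attained with both signs unless prime ideals are more irregular in short intervals than is expected. Over $\Q$, the same alternative shows that $M(x)/\sqrt x$ is unbounded. We do not assume that the zeros are linearly independent. The proof combines resonance with selection arguments of Pisier and Bourgain. We give applications to the Liouville function, squarefree integers, moments of primes in short intervals, and linear relations among zeros.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
The error terms in the prime number theorem and in the Mertens problem are trigonometric sums whose frequencies are the ordinates of zeta zeros. Their conjectured large values are usually derived from the linear independence of these ordinates. In this paper, we derive large values from an upper bound for primes in short intervals.

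Let $K$ be a fixed number field of degree $m$, and put
\begin{equation*}
 \psi_K(x)=\sum_{N\mathfrak p^j\le x}\log N\mathfrak p,
 \qquad
 \Delta_K(x)=\psi_K(x)-x,
 \qquad
 M(x)=\sum_{n\le x}\mu(n).
\end{equation*}
By GRH we mean the Riemann hypothesis for the Dedekind zeta function $\zeta_K$. Iterated logarithms are written $\log_jx$. For positive $g$, the notation $f=\Omega_\pm(g)$ means that $\limsup f/g>0$ and $\liminf f/g<0$. Implied constants may depend on $K$ and on any parameter that is said to be fixed.

In 1914, Littlewood~\cite{littlewood} proved that
\begin{equation}\label{eq:littlewood}
 \Delta_\Q(x)=\Omega_\pm\bigl(\sqrt x\log_3x\bigr).
\end{equation}
To our knowledge, this order of magnitude has not been improved, even on the Riemann hypothesis. Montgomery~\cite{montgomery} conjectured that the upper and lower limits of $\Delta_\Q(x)/(\sqrt x(\log_3x)^2)$ are $\pm1/(2\pi)$. Lamzouri~\cite{lamzouriELI} deduced the omega half of this conjecture from an effective linear independence conjecture for all the positive ordinates; see also Ng~\cite{ng}.

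Ingham~\cite{ingham} showed that linear independence makes $M(x)/\sqrt x$ unbounded. Bateman, Brown, Hall, Kloss and Stemmler~\cite{bateman} showed that boundedness would force infinitely many relations with small coefficients. Unconditional results, such as those of Odlyzko and te Riele~\cite{otr} and Hurst~\cite{hurst}, give only numerical lower bounds for $\limsup|M(x)|/\sqrt x$.

Our starting point is the work of Karak and Mahatab~\cite{km} on the Piltz divisor problem. Building on Soundararajan~\cite{sound} and Lamzouri~\cite{lamzouri}, they reach the expected order by resonance whenever the Vorono\"i sum has a cosine component. For a pure sine sum, they can use the frequencies from only one multiplicative interval, and they lose a power of $\log_3x$. The loss in~\eqref{eq:littlewood} has the same source. There the relevant sum is $\sum_{\gamma>0}\sin(\gamma t)/\gamma$, and the ordinates in $(U,2U]$ contribute $O(\log U)$. To reach Montgomery's order, about $\log U$ such intervals must contribute at the same point $t$.

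To state our result, fix $A\ge1$ and $0\le b<1$, and put
\begin{equation*}
 H(x)=\frac{x(\log_3x)^{1-b}}{A\log_2x}.
\end{equation*}
Let $c_0>0$ be the absolute constant defined in~\eqref{eq:c0}. We consider the bound
\begin{equation}\label{eq:short}
 |\psi_K(x+h)-\psi_K(x)-h|\le c_0\sqrt x\log_3x
 \qquad(0\le h\le H(x)).
\end{equation}

\begin{theorem}\label{thm:main}
Let $K$ be a number field, and fix $A\ge1$ and $0\le b<1$. Then either~\eqref{eq:short} fails for arbitrarily large $x$, or the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $b=0$, then
\begin{equation}\label{eq:main}
 \Delta_K(x)=\Omega_\pm\bigl(\sqrt x(\log_3x)^2\bigr).
\end{equation}
\item If $0<b<1$, then
\begin{equation*}
 \Delta_K(x)=\Omega_\pm\bigl(\sqrt x(\log_3x)^{2-b}(\log_4x)^{-2}\bigr).
\end{equation*}
\item If $K=\Q$ and $b=0$, then $M(x)/\sqrt x$ is unbounded.
\end{enumerate}
\end{theorem}

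The bound~\eqref{eq:short} is expected to hold when $A$ is large, and for every $A$ when $b>0$. Indeed, the error in an interval of length $h$ is modelled by a Gaussian with variance of order $h\log(x/h)$; see~\cite{ms}. When $x/h$ is at most a power of $\log_2x$, there are $(\log x)^{1+o(1)}$ disjoint intervals of this relative length up to $x$. The model therefore predicts a maximal error of size
\begin{equation*}
 O\Bigl(\sqrt{h\log(x/h)\log_2x}\Bigr).
\end{equation*}
At $h=H(x)$, this is $O(A^{-1/2}\sqrt x(\log_3x)^{1-b/2})$. Thus, if~\eqref{eq:main} is false, the errors in short intervals exceed their predicted order by an unbounded factor. For $K=\Q$, the same is true if $M(x)=O(\sqrt x)$.

\begin{remark}
Theorem~\ref{thm:main} is proved unconditionally, but we cannot rule out its first alternative. We therefore do not obtain an unconditional improvement of~\eqref{eq:littlewood}, or an unconditional proof that $M(x)/\sqrt x$ is unbounded. The method also does not give Montgomery's constant $1/(2\pi)$.
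\end{remark}

The proof has three steps. First, a convolution turns~\eqref{eq:short} into a small constant saving in $\sum_{U<\gamma\le2U}\cos\gamma t$ over a long range of $t$. By the positivity that underlies the resonance method, this saving limits the number of linear relations among the ordinates in $(U,2U]$.

Next, we select a positive proportion of the ordinates from each of many such intervals, so that their union has no relation with coefficients $0,\pm1$. For this we adapt arguments of Pisier~\cite{pisier} and Bourgain~\cite{bourgain} from the theory of Sidon sets. No information about relations between different intervals is needed.

Finally, a Riesz product aligns all the selected terms at once. For $M(x)$, we must also deal with zeros at which $1/\zeta'(\rho)$ is very large. If $M(x)/\sqrt x$ is bounded, we show that these ordinates lie in a group of small rank, and we make a selection that avoids them.

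\subsection{Further applications}
Section~\ref{sec:applications} contains the following consequences of the method.
\begin{itemize}
\item \emph{Other counting functions.}
We treat the number of prime ideals, the summatory Liouville function, and the number of squarefree integers.
\item \emph{Moments in short intervals.}
On GRH, a Gaussian upper bound for moments can replace the pointwise bound~\eqref{eq:short}.
\item \emph{Linear relations among zeros.}
On GRH, a weak effective independence of any positive proportion of the ordinates gives~\eqref{eq:main}. Also, $M(x)=O(\sqrt x)$ would force $\gg U\log U$ independent relations among the ordinates in $(U,2U]$.
\end{itemize}

\section{A selection theorem}
\label{sec:selection}

Let $(\lambda_n)_{n\in\cS}$ be a finite family of real numbers, with repetitions allowed. For $v\in\Z^{\cS}$, write
\begin{equation*}
 \sigma(v)=\sum_{n\in\cS}v_n\lambda_n,
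 \qquad
 |v|=\sum_{n\in\cS}|v_n|.
\end{equation*}
A \emph{sign vector} is a vector with entries in $\{-1,0,1\}$. A subfamily is \emph{dissociated} if $\sigma(v)\ne0$ for every nonzero sign vector supported on it. For $0<p\le1/2$ and $\tau\ge0$, we define
\begin{equation*}
 Z_p(\cS,\tau)=\sum_{|\sigma(v)|\le\tau}p^{|v|},
 \qquad
 Z_p(\cS)=Z_p(\cS,0).
\end{equation*}
Here and in similar sums below, $v$ runs over sign vectors. Note that $Z_p$ does not increase when we pass to a subfamily, and that it equals one on a dissociated family. We use the resonator
\begin{equation}\label{eq:resonator}
 R_p(t)=\prod_{n\in\cS}(1+2p\cos\lambda_nt)=\sum_vp^{|v|}e^{i\sigma(v)t}.
\end{equation}
It is nonnegative, so none of its Fourier coefficients exceeds its mean value. That is,
\begin{equation}\label{eq:coefficient}
 \sum_{\sigma(v)=\xi}p^{|v|}\le Z_p(\cS)\qquad(\xi\in\R).
\end{equation}
The next theorem is a weighted form of the counting argument behind Pisier's characterization of Sidon sets~\cite{pisier}.

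\begin{theorem}\label{thm:select}
Let $|\cS|=N\ge1$ and $0<p\le1/2$. Let $\cB$ be a set of sign vectors on $\cS$ containing zero. Assume that:
\begin{enumerate}[label=(\roman*)]
\item if $v,v'\in\cB$ have disjoint supports, then $v+v'\in\cB$;
\item $\sigma$ takes at most $e^{pN/4}$ values on $\cB$;
\item $Z_p(\cS)\le e^{pN/4}$.
\end{enumerate}
Then some $\cI\subset\cS$ with $|\cI|>pN/20$ supports no nonzero member of $\cB$.
\end{theorem}

\begin{proof}
Put $r=pN/20$, and suppose that there is no such $\cI$. Given $\mathcal A\subset\cS$, choose a member of $\cB$ whose support is contained in $\mathcal A$ and is as large as possible. By~(i), the rest of $\mathcal A$ supports no nonzero member of $\cB$, so it has at most $r$ elements. Summing $p^{|\mathcal A|}$ over all $\mathcal A$, we get
\begin{equation*}
 (1+p)^N\le\Bigl(\sum_{v\in\cB}p^{|v|}\Bigr)\sum_{0\le j\le r}\binom Njp^j.
\end{equation*}
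By~\eqref{eq:coefficient}, (ii) and~(iii), the first factor is at most $e^{pN/2}$. The second is at most
\begin{equation*}
 20^r(1+p/20)^N\le\exp\Bigl(\frac{1+\log20}{20}\,pN\Bigr)\le e^{pN/5}.
\end{equation*}
Hence $\log(1+p)\le7p/10$. This is a contradiction, since $\log(1+p)\ge4p/5$ for $0<p\le1/2$.
\end{proof}

\subsection{Selection in many intervals}
We now select from several families at once. The argument follows an idea of Bourgain~\cite{bourgain}.

\begin{proposition}\label{prop:blocks}
Let $0<p\le1/2$, and let $\cS_1,\ldots,\cS_J$ be disjoint nonempty index sets of sizes $N_1,\ldots,N_J$. Suppose that
\begin{equation*}
 Z_p(\cS_j)\le e^{pN_j/4}\quad(j\le J),
 \qquad
 N_{j+1}\ge(64/p)^2N_j\quad(j<J).
\end{equation*}
Then there are $\cI_j\subset\cS_j$ with $|\cI_j|\ge pN_j/20$ whose union is dissociated.
\end{proposition}

\begin{proof}
Fix $l$. Let $\cB_l$ consist of the sign vectors $v$ on $\cS_l$ for which
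\begin{equation*}
 \sigma(v)=\sum_{j\ne l}\sigma(u_j)
 \quad\text{with}\quad
 u_j\in\Z^{\cS_j},\quad |u_j|\le|v|N_l/N_j.
\end{equation*}
This set contains zero and satisfies condition~(i) of Theorem~\ref{thm:select}.

To check condition~(ii), let $\nu_j$ be the number of $u\in\Z^{\cS_j}$ with $|u|\le N_l^2/N_j$. For $0<z<1$, we have
\begin{equation*}
 \nu_j\le z^{-N_l^2/N_j}\sum_{u\in\Z^{\cS_j}}z^{|u|}
 =z^{-N_l^2/N_j}\Bigl(\frac{1+z}{1-z}\Bigr)^{N_j}.
\end{equation*}
Let $y$ be the larger of $N_j/N_l$ and $N_l/N_j$. We take $z=y^{-2}$ if $j>l$, and $z=1-y^{-2}$ if $j<l$. In both cases we get
\begin{equation*}
 \log\nu_j\le\frac{N_l}y(2\log y+3)
 \le\frac{4N_l}{\sqrt y}
 \le4N_l\Bigl(\frac p{64}\Bigr)^{|j-l|}.
\end{equation*}
Thus $\sum_{j\ne l}\log\nu_j\le pN_l/4$, which gives~(ii). Let $\cI_l$ be the subset provided by Theorem~\ref{thm:select}.

Suppose that $\sum_j\sigma(v_j)=0$, where $v_j$ is a sign vector supported on $\cI_j$ and not all $v_j$ vanish. Choose $l$ for which $|v_l|N_l$ is largest. Then $v_l\ne0$ and $|v_j|\le|v_l|N_l/N_j$ for every $j$. Taking $u_j=-v_j$, we see that $v_l\in\cB_l$. This contradicts the choice of $\cI_l$.
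\end{proof}

\subsection{Zeros with a small derivative}
Let $\Gamma(U)$ be the family of ordinates in $(U,2U]$ of the zeros of $\zeta_K$, counted with multiplicity, and let $N(U)$ be its size. By the Riemann--von Mangoldt formula~\cite[Theorem~5.8]{ik},
\begin{equation}\label{eq:count}
 N(U)\sim\frac m{2\pi}U\log U,
\end{equation}
and the numbers $\gamma/U$ with $\gamma\in\Gamma(U)$ become equidistributed in $[1,2]$. In the rest of this subsection, $K=\Q$.

\begin{lemma}\label{lem:derivative}
There are absolute constants $0<c_1\le1$ and $C_1>0$ with the following property. Assume the Riemann hypothesis and that all zeros are simple. Let $\Gamma^*(U)$ be the set of $\gamma\in\Gamma(U)$ with
\begin{equation}\label{eq:derivative}
 |\zeta'(\tfrac12+i\gamma)|\le C_1(\log U)\exp\bigl(-\sqrt{\log_2U}\bigr).
\end{equation}
Then $|\Gamma^*(U)|\ge c_1N(U)$ for all large $U$.
\end{lemma}

\begin{proof}
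By Selberg's central limit theorem~\cite{rs}, the quantity $\log|\zeta(\frac12+it)|/\sqrt{\frac12\log_2U}$ is asymptotically standard normal for $t\in[U,2U]$. Hence
\begin{equation}\label{eq:small-zeta}
 |\zeta(\tfrac12+it)|\le\exp\bigl(-\sqrt{\log_2U}\bigr)
\end{equation}
on a subset of measure at least $U/14$. We discard the points within $1/(20\log U)$ of an ordinate, and the points that do not lie between two members of $\Gamma(U)$. Gaps between consecutive ordinates are bounded~\cite[Chapter~9]{titchmarsh}, so by~\eqref{eq:count} a set of measure at least $U/20$ remains.

By a theorem of Fujii~\cite[\S9.25]{titchmarsh}, the sum of the squares of the gaps up to height $2U$ is $O(U/\log U)$. The Cauchy--Schwarz inequality now shows that our set meets $\gg U\log U$ gaps.

Let $t$ be a point of the set lying in the gap $(\gamma,\gamma')$. The product formula $\Xi(u)=\Xi(0)\prod_{\beta}(1-u^2/\beta^2)$, in which $\beta$ runs over the positive ordinates, shows that
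\begin{equation*}
 u\longmapsto\log\frac{|\Xi(u)|}{(u-\gamma)(\gamma'-u)}
\end{equation*}
is concave on $[\gamma,\gamma']$. Its minimum is at an endpoint, so
\begin{equation*}
 \min\bigl(|\Xi'(\gamma)|,|\Xi'(\gamma')|\bigr)
 \le|\Xi(t)|\Bigl(\frac1{t-\gamma}+\frac1{\gamma'-t}\Bigr)
 \le40|\Xi(t)|\log U.
\end{equation*}
By Stirling's formula, $|\Xi(u)/\zeta(\frac12+iu)|$ varies by a bounded factor across the gap. Thus~\eqref{eq:small-zeta} gives~\eqref{eq:derivative} at one of the two endpoints. Each ordinate is an endpoint of at most two gaps, and the lemma follows.
\end{proof}

The constant $c_1$ depends only on the absolute constant in Fujii's theorem. From now on, we put $\eta=c_1/10$.

\section{Resonance and Riesz products}
\label{sec:resonance}

The first lemma shows that a family with many relations has a cosine sum that is often large.

\begin{lemma}\label{lem:resonance}
Let $|\cS|=N$, $0<p\le1/2$ and $T>0$. Suppose that
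\begin{equation*}
 \sum_{n\in\cS}\cos\lambda_nt\le\eta N
\end{equation*}
for all $t\in[0,T]$ outside a set of measure at most $Te^{-2pN}$. Then
\begin{equation*}
 Z_p(\cS,1/T)\le4e^{2\eta pN}.
\end{equation*}
\end{lemma}

\begin{proof}
By~\eqref{eq:resonator},
\begin{equation*}
 \frac1T\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)R_p(t)\,dt
 =\sum_vp^{|v|}\Bigl(\frac{\sin(T\sigma(v)/2)}{T\sigma(v)/2}\Bigr)^2
 \ge\frac9{10}Z_p(\cS,1/T).
\end{equation*}
Also, $R_p(t)\le\exp(2p\sum_n\cos\lambda_nt)$. This is at most $e^{2pN}$ everywhere, and at most $e^{2\eta pN}$ when $|t|$ is outside the exceptional set. The left side is therefore at most $e^{2\eta pN}+2$.
\end{proof}

The next lemma is a version of the logarithmic interpolation bound for Riesz products, for which see M\'ela~\cite{mela}. For a family $\cI$, let $[\cI]$ be the set of values of $\sigma$ on its nonzero sign vectors.

\begin{lemma}\label{lem:riesz}
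Let $f(t)=\sum_\xi c(\xi)e^{i\xi t}$ be a real-valued finite sum with real frequencies. Let $(\lambda_n)_{n\in\cI}$ be dissociated, and put $Q=\sum_{\xi\in[\cI]}|c(\xi)|$. Then, for every integer $D\ge1$,
\begin{equation*}
 \sum_{n\in\cI}|c(\lambda_n)|\le2D\bigl(\|f\|_\infty+2^{-D}Q\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Write $c(\lambda_n)=|c(\lambda_n)|e^{i\theta_n}$. For $-1\le z\le1$, the product
\begin{equation*}
 P_z(t)=\prod_{n\in\cI}\bigl(1+z\cos(\lambda_nt+\theta_n)\bigr)
\end{equation*}
is nonnegative. Its mean value is one, since $\cI$ is dissociated. The mean value of $fP_z$ is thus a polynomial $G(z)=\sum_jg_jz^j$ with $|G|\le\|f\|_\infty$ on $[-1,1]$. Its linear coefficient is $g_1=\sum_{n\in\cI}|c(\lambda_n)|$. Applying~\eqref{eq:coefficient} to $\cI$ with $p=1/2$, we get
\begin{equation*}
 \sum_{j\ge1}|g_j|\le\sum_{\xi\in[\cI]}|c(\xi)|\sum_{\sigma(v)=-\xi}2^{-|v|}\le Q.
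\end{equation*}
Hence $\sum_{j\le D}g_jz^j$ is bounded by $\|f\|_\infty+2^{-D}Q$ on $[-1/2,1/2]$. By Bernstein's inequality, its derivative at zero is at most $2D$ times this bound.
\end{proof}

\subsection{The smoothed explicit formula}
We assume GRH in the rest of this section, and write the nontrivial zeros as $\rho=\frac12+i\gamma$. Put $E(t)=e^{-t/2}\Delta_K(e^t)$. Fix a smooth function $0\le\chi\le1$ that is supported in $[-1,1]$ and equals one on $[-1/2,1/2]$. Given $\phi\in C_c^\infty(\R)$, define the Schwartz function $k$ and the kernel $k_U$ by
\begin{equation*}
 \phi(\xi)=\int_\R k(u)e^{i\xi u}\,du,
 \qquad
 k_U(u)=Uk(Uu)\chi(u).
\end{equation*}
Note that $\|k_U\|_1\le\|k\|_1$.

\begin{proposition}\label{prop:explicit}
For fixed $\phi$, and uniformly for $t\ge2$ and $U\ge1$, we have
\begin{equation}\label{eq:explicit}
 \int_\R E(t+u)k_U(u)\,du=-\sum_\rho\phi(\gamma/U)\frac{e^{i\gamma t}}\rho+O(1).
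\end{equation}
\end{proposition}

\begin{proof}
The explicit formula for $\psi_K$ (see~\cite{lo}) gives $E(t)=-\sum_\rho e^{i\gamma t}/\rho+O(1)$ for almost all $t\ge1$. The symmetric partial sums converge boundedly on compact intervals, so we may integrate term by term. The function $Uk(Uu)(1-\chi(u))$ and its second derivative are bounded in $L^1$, uniformly in $U$. Therefore
\begin{equation*}
 \int_\R k_U(u)e^{i\gamma u}\,du=\phi(\gamma/U)+O\Bigl(\frac1{1+\gamma^2}\Bigr),
\end{equation*}
and~\eqref{eq:explicit} follows.
\end{proof}

\subsection{A kernel for short intervals}
With $x=e^t$ and $h=x(e^{1/U}-1)$, put
\begin{equation}\label{eq:DU}
 D_U(t)=\frac{\psi_K(x+h)-\psi_K(x)-h}{\sqrt x}
 =e^{1/(2U)}E(t+1/U)-E(t).
\end{equation}
Fix a smooth even function $0\le w\le1$ that is supported in $1\le|\xi|\le2$ and equals one for $1+\eta/5\le|\xi|\le2-\eta/5$. Let $k^*$ and $k_U^*$ be the kernels attached to
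\begin{equation*}
 \phi^*(\xi)=w(\xi)\frac{i\xi}{e^{i\xi}-1}.
\end{equation*}
The constant in~\eqref{eq:short} is
\begin{equation}\label{eq:c0}
 c_0=\frac\eta{16\|k^*\|_1}.
\end{equation}

\begin{lemma}\label{lem:short}
Let $U$ be large and $t\ge2$. If
\begin{equation}\label{eq:average}
 \int_\R|D_U(t+u)k_U^*(u)|\,du\le\frac\eta8\log U,
\end{equation}
then $\sum_{\gamma\in\Gamma(U)}\cos\gamma t\le\eta N(U)$.
\end{lemma}

\begin{proof}
We have
\begin{equation*}
 \phi^*(\gamma/U)\frac{e^{\rho/U}-1}\rho=\frac{w(\gamma/U)}U\bigl(1+O(1/U)\bigr).
\end{equation*}
Applying~\eqref{eq:explicit} at $t+1/U$ and at $t$, we obtain
\begin{equation*}
 \sum_{\gamma>0}w(\gamma/U)\cos\gamma t
 =-\frac U2\int_\R D_U(t+u)k_U^*(u)\,du+O(U).
\end{equation*}
By~\eqref{eq:average} and~\eqref{eq:count}, this is at most $(\pi\eta/8+o(1))N(U)$. Removing the weight $w$ changes the sum over $\Gamma(U)$ by at most $(2\eta/5+o(1))N(U)$. Since $\pi/8+2/5<1$, the lemma follows.
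\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We first prove two propositions that convert bounds for $Z_p$ into large values.

\begin{proposition}\label{prop:primes}
Assume GRH, and fix $0<\delta\le1$ and $B\ge2$. Let $V$ be large and $(\log V)^{-1}\le p\le1/2$. Suppose that, for every $U\in[V^{1/2},V]$, there is a subfamily $\cS_U\subset\Gamma(U)$ with
\begin{equation*}
 |\cS_U|\ge\delta N(U),
 \qquad
 Z_p\bigl(\cS_U,e^{-V^B}\bigr)\le e^{p|\cS_U|/4}.
\end{equation*}
Then, for either choice of sign, there is an $x$ with $\log_3x\asymp\log V$ and
\begin{equation*}
 \pm\Delta_K(x)\gg\sqrt x\,\frac{p(\log V)^2}{(\log(1/p))^2}.
\end{equation*}
\end{proposition}

\begin{proof}
Choose an even function $\phi\ge0$ in $C_c^\infty(\R)$ with $\phi(0)=1$ and $\phi\ge1/2$ on $[-1,1]$, whose kernel $k$ is nonnegative. A normalized dilate of the self-convolution of an even bump function has these properties. Put
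\begin{equation*}
 F(t)=\sum_{\gamma>0}\phi(\gamma/V)\frac{\sin\gamma t}\gamma.
\end{equation*}
Since $1/\rho=1/(i\gamma)+O(\gamma^{-2})$ for $\gamma\ne0$, Proposition~\ref{prop:explicit} gives
\begin{equation}\label{eq:transfer}
 \int_\R E(t+u)k_V(u)\,du=-2F(t)+O(1).
\end{equation}

We first replace the ordinates by integers. Let $L\asymp V\log V$ be the number of terms in $F$. By Dirichlet's approximation theorem, there are a real number $q$ and integers $n_\gamma$ with
\begin{equation}\label{eq:dirichlet}
 e^{V^B}\le q\le e^{V^B}(7L)^L,
 \qquad
 |q\gamma-2\pi n_\gamma|\le1/L
\end{equation}
for all the ordinates in $F$. The $n_\gamma$ are positive when $V$ is large. Define
\begin{equation*}
 f(\theta)=\sum_{\gamma>0}\phi(\gamma/V)\frac{\sin n_\gamma\theta}\gamma
 =\sum_{n\in\Z}c(n)e^{in\theta}.
\end{equation*}
Then $\sum_n|c(n)|\ll(\log V)^2$, and
\begin{equation}\label{eq:periodic}
 F\Bigl(\frac{q\theta}{2\pi}\Bigr)=f(\theta)+O(1)\qquad(2\pi\le\theta\le4\pi).
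\end{equation}

If a sign vector satisfies $\sum v_\gamma n_\gamma=0$, then $|\sum v_\gamma\gamma|\le1/q\le e^{-V^B}$ by~\eqref{eq:dirichlet}. Hence, for $V^{1/2}\le U\le V/2$, the integer family $(n_\gamma)_{\gamma\in\cS_U}$ has $Z_p\le e^{p|\cS_U|/4}$. Take
\begin{equation*}
 U_j=V^{1/2}\bigl(2\delta^{-1}(64/p)^2\bigr)^{j-1}\qquad(1\le j\le J),
\end{equation*}
where $J$ is the largest index with $2U_J\le V$. Then $J\gg\log V/\log(1/p)$. By~\eqref{eq:count}, the sizes of the $\cS_{U_j}$ grow as required in Proposition~\ref{prop:blocks}. We obtain $\cI_j\subset\cS_{U_j}$ with $|\cI_j|\gg pU_j\log V$, such that the integers $n_\gamma$ with $\gamma\in\cI=\bigcup_j\cI_j$ are dissociated.

All the sine coefficients in $f$ are nonnegative, so $|c(n_\gamma)|\ge1/(8U_j)$ for $\gamma\in\cI_j$. Therefore
\begin{equation*}
 S:=\sum_{\gamma\in\cI}|c(n_\gamma)|\gg pJ\log V\gg\frac{p(\log V)^2}{\log(1/p)}.
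\end{equation*}
We apply Lemma~\ref{lem:riesz} with $D=\lceil C\log(1/p)\rceil$. Since $Q\ll(\log V)^2$, we have $2D\,2^{-D}Q\le S/2$ when $C$ is a large constant. It follows that
\begin{equation*}
 \|f\|_\infty\ge\frac S{4D}\gg\frac{p(\log V)^2}{(\log(1/p))^2}.
\end{equation*}
The right side tends to infinity with $V$.

The function $f$ is odd and has period $2\pi$, so it takes both of the values $\pm\|f\|_\infty$ on $[2\pi,4\pi]$. The kernel $k_V$ is nonnegative and has mass at most one. By~\eqref{eq:periodic} and~\eqref{eq:transfer}, for either sign there is a point $t\in[q-1,2q+1]$ with $\pm E(t)\ge\|f\|_\infty$. We take $x=e^t$. Then~\eqref{eq:dirichlet} gives $\log_3x\asymp\log V$.
\end{proof}

\begin{proposition}\label{prop:mertens}
Assume the Riemann hypothesis. Let $g$ be a bounded real measurable function on $[0,\infty)$ such that
\begin{equation*}
 \int_0^\infty g(t)e^{-(s-1/2)t}\,dt=\frac{a(s)}{s\zeta(s)}+r(s)
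 \qquad(\Real s>1/2).
\end{equation*}
Here $a$ and $r$ are meromorphic in the plane and regular on $\Real s=1/2$, except possibly at $s=1/2$. Suppose that $|a(\rho)|\gg1/\log_2|\gamma|$ at the nontrivial zeros. Then these zeros are simple. Moreover, for fixed $\delta>0$ and $0<p\le1/2$, and for all large $U$, every $\cS\subset\Gamma^*(U)$ with $|\cS|\ge\delta N(U)$ satisfies
\begin{equation*}
 Z_p(\cS)>e^{p|\cS|/4}.
\end{equation*}
\end{proposition}

\begin{proof}
The integral is $O(1/(\Real s-1/2))$, so its poles on the critical line are simple. Since $a(\rho)\ne0$, the zeros are simple as well.

Ingham's theorem~\cite[Theorem~1]{ingham} states that every Fej\'er mean of the trigonometric series formed from the residues at these poles takes its values between $\liminf g$ and $\limsup g$. A pole at $s=1/2$ contributes only a constant. Hence
\begin{equation*}
 f(t)=\sum_{|\gamma|\le4U}c(\gamma)e^{i\gamma t},
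 \qquad
 c(\gamma)=\Bigl(1-\frac{|\gamma|}{4U}\Bigr)\frac{a(\rho)}{\rho\zeta'(\rho)},
\end{equation*}
satisfies $\|f\|_\infty\ll1$, uniformly in $U$.

Put $N=N(U)$. The sum $f$ has $O(N)$ coefficients, each of them $O(1)$. Lemma~\ref{lem:riesz}, with $D$ a large multiple of $\log N$, therefore gives
\begin{equation}\label{eq:crude}
 \sum_{\gamma\in\mathcal D}|c(\gamma)|\ll\log N
\end{equation}
for every dissociated set $\mathcal D$ of ordinates in $(0,4U]$. Now let
\begin{equation*}
 \mathcal H=\{0<\gamma\le4U:|c(\gamma)|\ge(\log N)^3/N\},
\end{equation*}
and let $\mathcal D$ be a maximal dissociated subset of $\mathcal H$. By~\eqref{eq:crude}, we have $|\mathcal D|\ll N/(\log N)^2$. By maximality, every member of $\mathcal H$ is a combination of members of $\mathcal D$ with coefficients $0,\pm1$.

Suppose that $\cS\subset\Gamma^*(U)$ has $|\cS|\ge\delta N$ and $Z_p(\cS)\le e^{p|\cS|/4}$. Let $\cB$ consist of the sign vectors $v$ on $\cS$ for which
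\begin{equation*}
 \sigma(v)=\sum_{\gamma\in\mathcal D}u_\gamma\gamma
 \quad\text{with}\quad u_\gamma\in\Z,\quad|u_\gamma|\le|v|.
\end{equation*}
This set contains zero and is closed under sums with disjoint supports. On it, $\sigma$ takes at most $(2N+1)^{|\mathcal D|}=e^{o(N)}$ values. Theorem~\ref{thm:select} gives a set $\cI\subset\cS$ with $|\cI|\gg N$ that supports no nonzero member of $\cB$. Thus $\cI$ is dissociated, and $[\cI]$ does not meet $\pm\mathcal H$.

For this set, $Q\ll(\log N)^3$. We apply Lemma~\ref{lem:riesz} again, with $D$ a large multiple of $\log_2N$, and get
\begin{equation*}
 \sum_{\gamma\in\cI}|c(\gamma)|\ll\log_2U.
\end{equation*}
On the other hand,~\eqref{eq:derivative} gives
\begin{equation*}
 \sum_{\gamma\in\cI}|c(\gamma)|
 \gg N\,\frac{\exp(\sqrt{\log_2U})}{U\log U\log_2U}
 \gg\frac{\exp(\sqrt{\log_2U})}{\log_2U}.
\end{equation*}
These two bounds are incompatible when $U$ is large.
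\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that~\eqref{eq:short} holds for all large $x$. Adding it over consecutive intervals gives $\Delta_K(x)\ll\sqrt x(\log_2x)^2$, and so GRH holds. Let $V$ be large, and put
\begin{equation*}
 p=\frac1{2mA(2\log V)^b}.
\end{equation*}
Then $(\log V)^{-1}\le p\le1/2$. For $U\in[V^{1/2},V]$, take $T=e^{4pN(U)}$. If $\sqrt T-1\le\log x\le T+1$, then~\eqref{eq:count} gives
\begin{equation*}
 \log_3x\sim\log U,
 \qquad
 \log_2x\le(1+o(1))\frac{U\log U}{\pi A(2\log V)^b}.
\end{equation*}
It follows that $H(x)/x\ge(\pi-o(1))/U\ge e^{1/U}-1$. Thus~\eqref{eq:short} and~\eqref{eq:DU} give $|D_U(t)|\le2c_0\log U$ for $\sqrt T-1\le t\le T+1$.

By~\eqref{eq:c0}, the bound~\eqref{eq:average} holds on $[\sqrt T,T]$. The rest of $[0,T]$ has measure $Te^{-2pN(U)}$, and $T\le e^{V^2}$. Lemmas~\ref{lem:short} and~\ref{lem:resonance} now give
\begin{equation}\label{eq:few-relations}
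 Z_p\bigl(\Gamma(U),e^{-V^2}\bigr)\le4e^{2\eta pN(U)}\le e^{c_1pN(U)/4}.
\end{equation}

\medskip\noindent\emph{Parts (i) and (ii).}
Since $c_1\le1$, Proposition~\ref{prop:primes} applies with $\cS_U=\Gamma(U)$, $\delta=1$ and $B=2$. If $b=0$, then $p$ is a constant, and we obtain~\eqref{eq:main}. If $b>0$, then $p\asymp(\log_3x)^{-b}$ and $\log(1/p)\asymp\log_4x$ at the points $x$ given by the proposition. This proves~(ii).

\medskip\noindent\emph{Part (iii).}
Here $p$ is a constant. Suppose that $g(t)=e^{-t/2}M(e^t)$ is bounded. Then Proposition~\ref{prop:mertens} applies with $a=1$ and $r=0$. In particular, the zeros are simple, and Lemma~\ref{lem:derivative} gives $|\Gamma^*(U)|\ge c_1N(U)$. By~\eqref{eq:few-relations},
\begin{equation*}
 Z_p(\Gamma^*(U))\le Z_p(\Gamma(U))\le e^{p|\Gamma^*(U)|/4}
\end{equation*}
for all large $U$. This contradicts Proposition~\ref{prop:mertens}.
\end{proof}

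\section{Applications}
\label{sec:applications}

We first apply the results above to other counting functions. We then give two other hypotheses under which Proposition~\ref{prop:primes} can be used.

\subsection{Prime ideals, the Liouville function and squarefree integers}
Let $\pi_K(x)$ count the prime ideals of norm at most $x$. Let $L(x)$ be the sum of the Liouville function over $n\le x$, and let $Q_2(x)$ count the squarefree integers up to $x$.

\begin{corollary}
Suppose that~\eqref{eq:short} holds for all large $x$, with $b=0$ and some $A\ge1$. Then
\begin{equation*}
 \pi_K(x)-\li(x)=\Omega_\pm\Bigl(\frac{\sqrt x(\log_3x)^2}{\log x}\Bigr).
\end{equation*}
If $K=\Q$, then $L(x)/\sqrt x$ and $(Q_2(x)-6x/\pi^2)/x^{1/4}$ are both unbounded.
\end{corollary}

\begin{proof}
We have seen that GRH holds, so $\int_2^x\Delta_K(y)\,dy\ll x^{3/2}$. Partial summation then gives
\begin{equation*}
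 \pi_K(x)-\li(x)=\frac{\Delta_K(x)+O(\sqrt x)}{\log x},
\end{equation*}
and the first claim follows from~\eqref{eq:main}.

For the other claims, we repeat the proof of Theorem~\ref{thm:main}(iii) with a different $g$. For $g(t)=e^{-t/2}L(e^t)$, we have $a(s)=\zeta(2s)$ and $r=0$. For $g(t)=e^{-t/2}(Q_2(e^{2t})-6e^{2t}/\pi^2)$, we have $a(s)=\zeta(s/2)$ and $r(s)=-6/(\pi^2(s-2))$. The Riemann hypothesis gives
\begin{equation*}
 |\zeta(1+2i\gamma)|\gg1/\log_2|\gamma|,
 \qquad
 |\zeta(\tfrac14+\tfrac{i\gamma}2)|\gg|\gamma|^{1/5};
\end{equation*}
see~\cite[Chapter~14]{titchmarsh}. So the condition on $a(\rho)$ in Proposition~\ref{prop:mertens} holds in both cases.
\end{proof}

\subsection{Moments in short intervals}
Montgomery and Soundararajan~\cite{ms} conjectured that the errors for primes in short intervals have Gaussian moments. On the Riemann hypothesis, de la Bret\`eche and Fiorilli~\cite{bf} proved lower bounds of Gaussian size for weighted moments. An upper bound of this size, uniform in the order of the moment, is enough for our argument.

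\begin{corollary}
Assume GRH, and fix $B\ge2$ and $C>0$. Suppose that, for all large $U$ and with $T=\exp(U^B)$,
\begin{equation*}
 \frac1T\int_1^T|D_U(t)|^{2n}\,dt\le\Bigl(\frac{Cn\log U}U\Bigr)^n
 \qquad(1\le n\le U\log U).
\end{equation*}
Then~\eqref{eq:main} holds. If $K=\Q$, then $M(x)/\sqrt x$ is also unbounded.
\end{corollary}

\begin{proof}
Choose $0<\beta\le1/2$ with $\|k^*\|_1\sqrt{C\beta}\le\eta/(8e)$. Put $n=\lfloor\beta U\log U\rfloor$ and $p=\beta/m$. By the inequalities of Minkowski and Markov,~\eqref{eq:average} fails on a subset of $[2,T-1]$ of measure at most $Te^{-2n}$. For large $U$, we have $Te^{-2n}+3\le Te^{-2pN(U)}$. Lemmas~\ref{lem:short} and~\ref{lem:resonance} therefore give
\begin{equation*}
 Z_p\bigl(\Gamma(U),e^{-U^B}\bigr)\le e^{c_1pN(U)/4}.
\end{equation*}
We use this in place of~\eqref{eq:few-relations} and apply Propositions~\ref{prop:primes} and~\ref{prop:mertens} as before.
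\end{proof}

\subsection{Linear relations among zeros}
The hypothesis in~\cite{lamzouriELI} concerns all the ordinates up to a given height and allows large integer coefficients. If the constant $1/(2\pi)$ is not required, much less is needed.

\begin{corollary}
Assume GRH, and fix $0<\delta\le1$ and $B\ge2$. Suppose that, for all large $U$, there is a subfamily of $\Gamma(U)$ of size at least $\delta N(U)$ on which
\begin{equation*}
 \Bigl|\sum_\gamma v_\gamma\gamma\Bigr|>\exp(-U^B)
\end{equation*}
for every nonzero sign vector $v$. Then~\eqref{eq:main} holds.
\end{corollary}

\begin{proof}
Call the subfamily $\cS_U$. For $U\le V$, we have $Z_{1/2}(\cS_U,e^{-V^B})=1$. Proposition~\ref{prop:primes} applies with $p=1/2$.
\end{proof}

Finally, we give a quantitative counterpart of the results of Ingham~\cite{ingham} and of Bateman et al.~\cite{bateman}.

\begin{corollary}
If $M(x)=O(\sqrt x)$, then the ordinates of the zeros of $\zeta$ in $(U,2U]$ satisfy at least $(c_1-o(1))N(U)$ linearly independent relations over $\Q$.
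\end{corollary}

\begin{proof}
The assumption implies the Riemann hypothesis, so Proposition~\ref{prop:mertens} applies with $a=1$ and $r=0$. A linearly independent set has $Z_{1/2}=1$. Hence every linearly independent subset of $\Gamma^*(U)$ has $o(N(U))$ elements. Since $|\Gamma^*(U)|\ge c_1N(U)$ by Lemma~\ref{lem:derivative}, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bateman}
P.~T. Bateman, J.~W. Brown, R.~S. Hall, K.~E. Kloss and R.~M. Stemmler,
\emph{Linear relations connecting the imaginary parts of the zeros of the zeta function},
in Computers in Number Theory, Academic Press, 1971, 11--19.

\bibitem{bourgain}
J. Bourgain, \emph{Sidon sets and Riesz products},
Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), 137--148.

\bibitem{bf}
R. de la Bret\`eche and D. Fiorilli, \emph{On a conjecture of Montgomery and Soundararajan},
Math. Ann. \textbf{381} (2021), 575--591.

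\bibitem{hurst}
G. Hurst, \emph{Computations of the Mertens function and improved bounds on the Mertens conjecture},
Math. Comp. \textbf{87} (2018), 1013--1028.

\bibitem{ingham}
A.~E. Ingham, \emph{On two conjectures in the theory of numbers},
Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{ik}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem{km}
N. Karak and K. Mahatab, \emph{Omega bounds for the Piltz divisor problem},
arXiv:2609.33820.

\bibitem{lo}
J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem},
in Algebraic Number Fields, Academic Press, 1977, 409--464.

\bibitem{lamzouriELI}
Y. Lamzouri, \emph{An effective linear independence conjecture for the zeros of the Riemann zeta function and applications},
preprint, 2023.

\bibitem{lamzouri}
Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems},
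arXiv:2605.21476.

\bibitem{littlewood}
J.~E. Littlewood, \emph{Sur la distribution des nombres premiers},
C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.

\bibitem{mela}
J.-F. M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme born\'ee},
Studia Math. \textbf{72} (1982), 131--149.

\bibitem{montgomery}
H.~L. Montgomery, \emph{The zeta function and prime numbers},
in Proceedings of the Queen's Number Theory Conference, 1979, Queen's University, 1980, 1--31.

\bibitem{ms}
H.~L. Montgomery and K. Soundararajan, \emph{Primes in short intervals},
Comm. Math. Phys. \textbf{252} (2004), 589--617.

\bibitem{ng}
N. Ng, \emph{Prime number error terms}, preprint, 2025.

\bibitem{otr}
A.~M. Odlyzko and H.~J.~J. te Riele, \emph{Disproof of the Mertens conjecture},
J. Reine Angew. Math. \textbf{357} (1985), 138--160.

\bibitem{pisier}
G. Pisier, \emph{Arithmetic characterizations of Sidon sets},
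Bull. Amer. Math. Soc. (N.S.) \textbf{8} (1983), 87--89.

\bibitem{rs}
M. Radziwi\l\l{} and K. Soundararajan, \emph{Selberg's central limit theorem for $\log|\zeta(1/2+it)|$},
Enseign. Math. \textbf{63} (2017), 1--19.

\bibitem{sound}
K. Soundararajan, \emph{Omega results for the divisor and circle problems},
Int. Math. Res. Not. (2003), no.~36, 1987--1998.

\bibitem{titchmarsh}
E.~C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function},
second edition, revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}
\end{document}
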